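\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Sft}{\mathsf{S4.2}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}

\begin{document}

\title{The modal logic of ccc forcing under Martin's axiom}
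\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\ZFC$ is consistent, then the principles of ccc forcing provable
in $\ZFC+\MA+\neg\CH$ are exactly those of the modal theory $\Sft$,
as Hamkins and L\"owe conjectured. The same method determines the
modal logic of Knaster forcing and of several related classes.
\end{abstract}

\maketitle

\section{Introduction}

On the multiverse view of set theory \cite{Ham12}, there are many
universes of sets, and the relations among them are part of the
subject. Gitman and Hamkins \cite{GH10} showed that the axioms
proposed for this view are coherent: if $\ZFC$ is consistent, then the
countable computably saturated models of $\ZFC$ satisfy them all.
Their article ends by examining how far a multiverse is upward
directed, where one universe lies above another when it contains it as
an element. One may ask the same about forcing. Can the permanent
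effects of two forcing notions of a given kind always be combined? If
they can, must the multiverse obey further laws of this sort? Modal
logic makes these questions precise.

\begin{definition}\label{Def.Valid}
Let $\Gamma$ be a definable class of forcing notions, with the
definition interpreted afresh in each model. For a set-theoretic
assertion $\psi$, let $\Diamond\psi$ assert that some condition in
some member of $\Gamma$ forces $\psi$, and let $\Box\psi$ be
$\neg\Diamond\neg\psi$. Suppose that $\varphi(p_0,\dots,p_n)$ is an
assertion of propositional modal logic.
\begin{enumerate}
\item $\varphi$ is \emph{valid} for $\Gamma$ in a model $W$ if
  $W\models\varphi(\psi_0,\dots,\psi_n)$ for all sentences $\psi_i$ of
  set theory.
\item $\varphi$ is \emph{valid with parameters} in $W$ if this remains
  so when the $\psi_i$ may have parameters from $W$.
\item $\varphi$ is a \emph{$T$-provable principle} of $\Gamma$ forcing
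  if it is valid for $\Gamma$ in every model of the theory $T$.
\end{enumerate}
\end{definition}

In a multiverse satisfying the Forcing Extension axiom of \cite{GH10},
a universe satisfies $\Diamond\psi$ just when $\psi$ holds in one of
its $\Gamma$ extensions belonging to that multiverse. So the validities
describe the multiverse as it looks from a given universe. The modal
theory $\mathsf{S4}$ is obtained from the tautologies and the schemes
\[
\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi),\qquad
\Box\varphi\to\varphi,\qquad \Box\varphi\to\Box\Box\varphi
\]
by closing under modus ponens and necessitation. The theory $\Sft$ has
in addition the scheme of directedness,
\[
\Diamond\Box\varphi\to\Box\Diamond\varphi. \tag{.2}
\]

Hamkins and L\"owe \cite{HL08} proved that the $\ZFC$-provable
principles of arbitrary set forcing are exactly $\Sft$. They also
observed that (.2) fails for ccc forcing over $L$, where a Suslin tree
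can be either given a branch or specialized. Martin's axiom restores
directedness, and they conjectured that it does nothing more: the
principles of ccc forcing provable from Martin's axiom should be
exactly $\Sft$ \cite[Conjecture 36]{HL08}. Here the axiom must be
understood to include $\neg\CH$, since otherwise it holds in $L$.

Hamkins, Leibman and L\"owe verified that $\Sft$ is valid under
$\MA_{\omega_1}$ \cite[Theorem 38]{HLL15}, so what remained was the
upper bound. Their upper bound for ccc forcing is the stronger theory
$\mathsf{S4.3}$, the logic of linear orders. The other upper bounds that
have been studied for ccc forcing \cite{Ina13,BL15,Xia24} omit (.2),
and so cannot hold under Martin's axiom. A related gap concerns the
subclasses of ccc forcing that are directed in $\ZFC$ alone. Ya'ar
obtained $\Sft$ for $\sigma$-centered forcing. For posets with
precaliber $\aleph_1$ or with property $K_n$ he obtained it under a
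bound on the size of the posets, and he asked what happens without the
bound \cite[Corollary 5.6, Question 5.7]{Yaa21}. (Theorem numbers in
\cite{HL08,HLL15,Yaa21} follow the arXiv versions.) Recall that a poset
has \emph{precaliber $\aleph_1$}, or \emph{property $K_n$}, if every
uncountable subset has an uncountable subset that is centered, or
$n$-linked, respectively. Property $K_2$ is the Knaster property. A
poset is \emph{productively ccc} if its product with every ccc poset
is ccc.

\begin{maintheorem}\label{Main}
Suppose that $\ZFC$ is consistent.
\begin{enumerate}
\item The $\ZFC+\MA+\neg\CH$-provable principles of ccc forcing are
  exactly $\Sft$.
\item The $\ZFC$-provable principles of forcing with precaliber
  $\aleph_1$, of forcing with property $K_n$ for any fixed $n\geq2$,
  and of productively ccc forcing are in each case exactly $\Sft$.
\end{enumerate}
\end{maintheorem}

The proof gives somewhat more. Neither the proper forcing axiom nor
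Martin's maximum adds a provable principle of ccc forcing, and in every
model of either axiom the principles valid with parameters are exactly
$\Sft$. We do not classify the validities of all models of Martin's
axiom. They vary when parameters are forbidden, and when parameters are
allowed our method leaves some values of the continuum untreated. We
return to both points at the end.

\section{Colored Ladder Systems}

The upper bound needs what Hamkins and L\"owe call \emph{independent
buttons}. These are statements, false at the start, that can never be
made false again once they are true, and each of which can always be
made true without disturbing the others. The usual buttons assert that
a cardinal is collapsed or that a stationary set is destroyed, and ccc
forcing can do neither. We use instead the uniformization of ladder
system colorings, in the sense of Devlin and Shelah \cite{DS78}. That
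uniformization on one stationary set need not affect a disjoint one is
an idea of Shelah \cite{She77}. Our task is to make this independence
hold in \emph{every} ccc extension, however it was obtained.

Let $\lambda>\omega_1$ be a regular cardinal, and let $S^\lambda_\omega$
be the set of $\delta<\lambda$ of cofinality $\omega$. A \emph{colored
ladder system} on $\lambda$ assigns to each $\delta\in S^\lambda_\omega$
a function $u_\delta$ into $2$, whose domain is a cofinal subset of
$\delta$ of order type $\omega$. Let $u_\delta^k$ be the result of
removing the first $k$ points from the domain of $u_\delta$. A function
$h:\lambda\to2$ \emph{uniformizes} $\delta$ if $u_\delta^k\subseteq h$
for some $k$.

\begin{definition}
A set $S\subseteq S^\lambda_\omega$ is \emph{diagonally uniformizable}
if there are functions $h_\xi:\lambda\to2$, for $\xi<\lambda$, and a
club $D\subseteq\lambda$, such that every $\delta\in S\cap D$ is
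uniformized by $h_\xi$ for some $\xi<\delta$.
\end{definition}

This property persists to every extension in which $\lambda$ is still
regular, and it will be our button. It is weaker than uniformizability
by a single function, and the weakening is what makes Key Lemma
\ref{Key} true.

To push the button we use the following poset $\UU(S)$. A condition is
a finite partial function $p$ from $S$ to $\omega$ for which
\[
u_p=\bigcup_{\delta\in\dom p}u_\delta^{p(\delta)}
\]
is a function, and conditions are ordered by extension. Distinct
ladders have finite intersection, so any $\delta\in S$ can be added to
the domain of any condition. The union of the $u_p$ over the generic
filter therefore extends to one function that uniformizes every
$\delta\in S$. The next lemma needs no hypothesis on the ladders or
their colors, and so it applies in every extension that we shall meet.

\begin{lemma}\label{Precaliber}
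The poset $\UU(S)$ has precaliber $\aleph_1$.
\end{lemma}

\begin{proof}
Let $\langle p_\alpha\mid\alpha<\omega_1\rangle$ be a sequence of
conditions. We shall pass repeatedly to uncountable subsequences and
renumber them. By the $\Delta$-system lemma we may assume that
$p_\alpha=r\cup q_\alpha$, where $r$ is fixed and the sets
$\dom q_\alpha=\{\delta(\alpha,i)\mid i<m\}$ are pairwise disjoint and
disjoint from $\dom r$. We may also assume that for each $i<m$ the
ordinal $\delta(\alpha,i)$ increases strictly with $\alpha$. Its
supremum $\sigma_i$ has cofinality $\omega_1$ and is unchanged by
further thinning. The ordinal
\[
\eta(\alpha,i)=\sup\bigl(\{\delta(\beta,j)\mid\beta<\alpha,\
\sigma_j=\sigma_i\}\cup\{\sigma_j\mid\sigma_j<\sigma_i\}\bigr)
\]
is less than $\sigma_i$. So by choosing a subsequence recursively we
can arrange that $\eta(\alpha,i)<\delta(\alpha,i)$ for all $\alpha$ and
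$i$. Let $J_\alpha$ be the union of the intervals
$(\eta(\alpha,i),\delta(\alpha,i))$ for $i<m$.

The sets $J_\alpha$ are pairwise disjoint. Indeed, suppose that
$\beta<\alpha$. If $\sigma_j\leq\sigma_i$, then
$\delta(\beta,j)\leq\eta(\alpha,i)$, and if $\sigma_j>\sigma_i$, then
$\delta(\alpha,i)<\sigma_i\leq\eta(\beta,j)$.

Split the domain of $u_{q_\alpha}$ into the countable set $I_\alpha$ of
its points in $J_\alpha$ and the remainder $F_\alpha$. Since each ladder
has order type $\omega$, the set $F_\alpha$ is finite. Thin again so
that the $F_\alpha$ form a $\Delta$-system with root $F$ and the
functions $u_{q_\alpha}\res F$ are all equal. For each $\alpha$, the set
$F_\alpha$ meets only finitely many $I_\beta$, and $I_\alpha$ meets only
countably many of the disjoint sets $F_\beta\setminus F$. It is also
disjoint from $F$. So we can thin once more to make
$F_\alpha\cap I_\beta=\emptyset$ whenever $\alpha\neq\beta$.

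Now the domains of $u_{q_\alpha}$ and $u_{q_\beta}$ meet exactly in
$F$, where the two functions agree, and each function is compatible
with $u_r$. Thus the union of any finitely many $p_\alpha$ is a
condition.
\end{proof}

This already tells us where the buttons cannot be.

\begin{observation}
Under $\MA$, if $\lambda<2^{\aleph_0}$, then every colored ladder
system on $\lambda$ is uniformized by a single function.
\end{observation}

\begin{proof}
Apply $\MA$ to $\UU(S^\lambda_\omega)$ and the $\lambda$ many dense
sets $\{p\mid\delta\in\dom p\}$.
\end{proof}

We therefore place them at the continuum itself, using a theorem of
Shelah \cite{She10}: if $\mu$ is uncountable and $2^\mu=\mu^+$, then
$\diamondsuit(S)$ holds for every stationary set
$S\subseteq\{\delta<\mu^+\mid\cf\delta\neq\cf\mu\}$.

\begin{lemma}\label{Existence}
Suppose that $\lambda=2^{\aleph_0}=2^\mu=\mu^+$, where $\cf\mu>\omega$.
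Then there are a colored ladder system on $\lambda$ and a partition
$\langle S_n\mid n<\omega\rangle$ of $S^\lambda_\omega$ such that no
$S_n$ is diagonally uniformizable.
\end{lemma}

\begin{proof}
Partition $S^\lambda_\omega$ into stationary sets $S_n$. By Shelah's
theorem there are functions $H_\delta:\delta\times\delta\to2$, for
$\delta\in S^\lambda_\omega$, such that for each
$H:\lambda\times\lambda\to2$ and each $n$, stationarily many
$\delta\in S_n$ have $H_\delta=H\res(\delta\times\delta)$. Choose any
ladder for $\delta$. The functions $H_\delta(\xi,\cdot)$ for
$\xi<\delta$ induce at most $\mu$ colorings of this ladder, and each
coloring has countably many finite variants. Since $\mu<2^{\aleph_0}$,
we can choose $u_\delta$ to differ infinitely often from all of them.

Given $\langle h_\xi\mid\xi<\lambda\rangle$ and a club $D$, put
$H(\xi,\alpha)=h_\xi(\alpha)$, and take $\delta\in S_n\cap D$ at which
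$H$ is guessed. No $h_\xi$ with $\xi<\delta$ uniformizes $\delta$.
\end{proof}

We turn to independence. The following property is a version of
Shelah's strong chain condition \cite{She78}, restricted to a given set
of ordinals.

\begin{definition}
Let $S\subseteq S^\lambda_\omega$. A poset $\QQ$ is \emph{$S$-linked}
if for every sequence $\langle q_\delta\mid\delta\in S\rangle$ of
conditions there are a club $E\subseteq\lambda$ and a regressive
function $g$ on $S\cap E$ such that $q_\eta$ and $q_\delta$ are
compatible whenever $g(\eta)=g(\delta)$.
\end{definition}

\begin{lemma}\label{Linked}
If $S$ and $S'$ are disjoint subsets of $S^\lambda_\omega$, then
$\UU(S')$ is $S$-linked. So is the Cohen forcing $\Add(\omega,\theta)$,
for every $\theta$.
\end{lemma}

\begin{proof}
Let $\langle q_\delta\mid\delta\in S\rangle$ be conditions in
$\UU(S')$. Since $\delta\notin S'$, every element of $\dom q_\delta$ is
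either less than $\delta$ or greater than $\delta$. The ladders of the
greater elements have only finitely many points below $\delta$, and so
\[
w_\delta=\bigcup\bigl\{u_\varepsilon^{q_\delta(\varepsilon)}\res\delta
\bigm|\varepsilon\in\dom q_\delta,\ \varepsilon>\delta\bigr\}
\]
is finite. Thus $(q_\delta\res\delta,\,w_\delta)$ is a pair of finite
partial functions from $\delta$ to $\omega$. Fix an injective coding of
all pairs of finite partial functions from $\lambda$ to $\omega$ by
ordinals below $\lambda$, and let $g(\delta)$ be the code of this pair.
Let $E$ be a club of ordinals $\delta$ that are closed under the coding
and satisfy $\dom q_\eta\subseteq\delta$ for all
$\eta\in S\cap\delta$. Then $g$ is regressive on $S\cap E$.

Suppose that $\eta<\delta$ are in $S\cap E$ and $g(\eta)=g(\delta)$.
Then $q_\delta\res\delta=q_\eta\res\eta$ and
$\dom q_\eta\subseteq\delta$, so $q_\eta\cup q_\delta$ is a function.
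Moreover,
\[
u_{q_\delta}\res\delta=u_{q_\delta\res\delta}\cup w_\delta
=u_{q_\eta\res\eta}\cup w_\eta\subseteq u_{q_\eta},
\]
and the domain of $u_{q_\eta}$ is contained in $\delta$. So
$u_{q_\eta}\cup u_{q_\delta}$ is a function, and $q_\eta\cup q_\delta$
is a common extension.

For Cohen forcing, the given conditions mention at most $\lambda$ many
coordinates, which we may identify with ordinals below $\lambda$. Let
$g(\delta)$ code $q_\delta\res\delta$, and choose $E$ in the same way.
\end{proof}

\begin{keylemma}\label{Key}
Suppose that $\QQ$ is ccc and $S$-linked, and that some condition
forces $S$ to be diagonally uniformizable. Then $S$ is diagonally
uniformizable in the ground model.
\end{keylemma}

\begin{proof}
Let $q$ force that $\langle\dot h_\xi\mid\xi<\lambda\rangle$ and
$\dot D$ are witnesses. By the chain condition, there is a ground model
club $D$ that $q$ forces to be contained in $\dot D$. For each
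$\delta\in S\cap D$, choose $q_\delta\leq q$, $\xi_\delta<\delta$ and
$k_\delta<\omega$ such that
\[
q_\delta\Vdash u_\delta^{k_\delta}\subseteq\dot h_{\xi_\delta}.
\]
For the other $\delta\in S$, let $q_\delta=q$. Obtain $E$ and $g$ from
the assumption that $\QQ$ is $S$-linked. We may shrink $E$ so that
$E\subseteq D$ and its elements are closed under a fixed pairing
function on $\lambda$. Then
$f(\delta)=\langle g(\delta),\xi_\delta\rangle$ is regressive on
$S\cap E$.

If $f(\eta)=f(\delta)$, then $q_\eta$ and $q_\delta$ have a common
extension, which forces $u_\eta^{k_\eta}$ and $u_\delta^{k_\delta}$ to
be contained in the same function $\dot h_{\xi_\delta}$. These two
ground model functions are therefore compatible. It follows that for
each $\zeta<\lambda$, the union of all $u_\delta^{k_\delta}$ with
$f(\delta)=\zeta$ is a function. Extend it to $h_\zeta:\lambda\to2$.
Every $\delta\in S\cap E$ is uniformized by $h_{f(\delta)}$, and
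$f(\delta)<\delta$.
\end{proof}

Besides buttons we need a quantity that can be reset at will. Write
$2^{\aleph_0}=\aleph_{\beta+k}$, where $\beta$ is zero or a limit
ordinal and $k<\omega$, and call $k$ the \emph{index} of the continuum.

\begin{corollary}\label{Control}
Fix a colored ladder system on $\lambda$ and disjoint sets
$S_0,\dots,S_{N-1}\subseteq S^\lambda_\omega$. Let $B$ be the set of
$n<N$ for which $S_n$ is diagonally uniformizable, and suppose that
$B\subseteq B'\subseteq N$ and $i<m<\omega$. Then there is a poset with
precaliber $\aleph_1$ which forces that $B'$ is the set of such $n$,
and that the index of the continuum is congruent to $i$ modulo $m$.
\end{corollary}

\begin{proof}
First force with $\UU(\bigcup_{n\in B'}S_n)$. This uniformizes $S_n$
for every $n\in B'$. By Lemmas \ref{Precaliber} and \ref{Linked} and
Key Lemma \ref{Key}, the other sets $S_n$ do not become diagonally
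uniformizable. In the extension, choose $j<\omega$ so that
$\theta=(2^{\aleph_0})^{+j}$ has the form $\aleph_{\beta+k}$, with
$\beta$ zero or a limit and $k\equiv i\pmod m$. Hausdorff's formula
gives $\theta^{\aleph_0}=\theta$, so $\Add(\omega,\theta)$ forces
$2^{\aleph_0}=\theta$. By Lemma \ref{Linked} and Key Lemma \ref{Key}
again, it makes no further $S_n$ diagonally uniformizable. Finally, a
two-step iteration of posets with precaliber $\aleph_1$ has precaliber
$\aleph_1$.
\end{proof}

The last lemma of this section removes the parameters. It is the coding
method of McAloon \cite{McA71}, repeated cofinally often as in Reitz
\cite{Rei07}.

\begin{lemma}\label{Coding}
There is a parameter-free definition with the following property. For
every regular $\lambda>\omega_1$ and every $A\subseteq\lambda$, some
$\ZFC$-preserving class forcing adds no subsets of $\lambda$ and makes
$A$ the set so defined, both in the extension and in all of its set
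forcing extensions.
\end{lemma}

\begin{proof}
First force the $\GCH$ at all cardinals $\gamma\geq\lambda$ by the
usual Easton support iteration of the posets $\Add(\gamma^+,1)$. Then
force with the Easton product of the posets $\Add(\rho,\rho^{++})$,
where $\rho=\aleph_{\nu+\alpha+1}$ for some $\alpha\in A$ and some
$\nu>\lambda$ with $\nu=\aleph_\nu$. Both steps preserve $\ZFC$ and are
${<}\lambda^+$-directed closed. By Easton's theorem, the resulting
model satisfies
\[
A=\{\alpha<\nu\mid 2^{\aleph_{\nu+\alpha+1}}>\aleph_{\nu+\alpha+2}\}
\]
for every fixed point $\nu>\lambda$ of the $\aleph$ function. Set
forcing preserves the cardinals, these fixed points and the continuum
function from some point on. So in every set forcing extension, $A$ is
the eventual value of the displayed set as $\nu$ increases.
\end{proof}

\section{Proof of Main Theorem}

We prove the upper bound for many classes at once. Call $\Gamma$
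\emph{suitable} if, provably in $\ZFC$, it is closed under two-step
iterations and under restriction below a condition, it contains every
poset with precaliber $\aleph_1$, and all its members preserve
cardinals. The passage from buttons to Kripke models in the next proof
is that of \cite{HL08}.

\begin{theorem}\label{Upper}
Suppose that $W\models\ZFC$, and that
$\lambda=2^{\aleph_0}=2^\mu=\mu^+$ in $W$, where $\cf\mu>\omega$.
\begin{enumerate}
\item For every suitable $\Gamma$, every modal assertion valid with
  parameters for $\Gamma$ in $W$ belongs to $\Sft$.
\item In $W$ there is a class forcing that adds no subsets of $\lambda$
  and after which, for every suitable $\Gamma$, every modal assertion
  valid for $\Gamma$ belongs to $\Sft$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $W$, fix a colored ladder system and sets $S_n$ as in Lemma
\ref{Existence}. Suppose that $\varphi(p_0,\dots,p_l)$ is not in
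$\Sft$. By \cite[Theorem 11]{HL08}, it fails at some world of a finite
Kripke model $K$ whose frame is a pre-Boolean algebra, that is, a
preorder whose quotient by mutual accessibility is a Boolean algebra.
Discarding the worlds not accessible from this one, we may assume that
it lies in the least cluster. Duplicating worlds, we may assume that
all clusters have the same size $m$. Thus the worlds of $K$ may be
taken to be the pairs $(B,i)$ with $B\subseteq N$ and $i<m$, for some
finite $N$, where $(B,i)$ accesses $(B',i')$ exactly when
$B\subseteq B'$. We number the least cluster so that $\varphi$ fails at
$(\emptyset,i_0)$, where $i_0$ is the index of the continuum of $W$
modulo $m$.

For a $\Gamma$ extension $V$ of $W$, let $w(V)=(B,i)$, where $B$ is the
set of $n<N$ for which $S_n$ is diagonally uniformizable in $V$, and
$i$ is the index of the continuum of $V$ modulo $m$. Here and below,
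statements about extensions abbreviate statements about what is forced.
Since members of $\Gamma$ preserve cardinals, $\lambda$ is regular in
every such $V$. We have three facts.
\begin{enumerate}
\item[(a)] $w(W)=(\emptyset,i_0)$, by the choice of the sets $S_n$.
\item[(b)] If $V'$ is a $\Gamma$ extension of $V$, then $w(V)$ accesses
  $w(V')$, since diagonal uniformizability persists.
\item[(c)] Every world accessible from $w(V)$ is $w(V')$ for some
  $\Gamma$ extension $V'$ of $V$, by Corollary \ref{Control} applied in
  $V$.
\end{enumerate}

Let $\psi_j$ assert of the current universe $V$ that $p_j$ is true in
$K$ at $w(V)$. Its only parameters are the colored ladder system and
the sets $S_n$. We claim that for every modal assertion
$\chi(p_0,\dots,p_l)$ and every $\Gamma$ extension $V$ of $W$,
\[
V\models\chi(\psi_0,\dots,\psi_l)\quad\Longleftrightarrow\quad
(K,w(V))\models\chi.
\]
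This is proved by induction on $\chi$. The atomic case is the
definition of $\psi_j$, and the Boolean cases are immediate. For
$\Diamond\chi$, note that a $\Gamma$ extension of $V$ is again a
$\Gamma$ extension of $W$. The forward implication then follows from
(b) and the backward implication from (c). By (a), we conclude that
$\varphi(\psi_0,\dots,\psi_l)$ fails in $W$. This proves (1).

For (2), let $A\subseteq\lambda$ code $\lambda$, the colored ladder
system and the sequence $\langle S_n\mid n<\omega\rangle$ in some fixed
way, and apply Lemma \ref{Coding}. No subsets of $\lambda$ are added,
so in the extension $\lambda$ is still the continuum and no $S_n$ is
diagonally uniformizable. The argument for (1) therefore applies there.
The parameters now have a definition that works in all set forcing
extensions, so each $\psi_j$ may be taken to be a sentence.
\end{proof}

\begin{maintheorem*}
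Suppose that $\ZFC$ is consistent.
\begin{enumerate}
\item The $\ZFC+\MA+\neg\CH$-provable principles of ccc forcing are
  exactly $\Sft$.
\item The $\ZFC$-provable principles of forcing with precaliber
  $\aleph_1$, of forcing with property $K_n$ for any fixed $n\geq2$,
  and of productively ccc forcing are in each case exactly $\Sft$.
\end{enumerate}
\end{maintheorem*}

\begin{proof}
All the classes mentioned are suitable. Closure under two-step
iteration is standard for the ccc, for precaliber $\aleph_1$ and for
$K_n$. For the productive ccc, suppose that $\PP$ is productively ccc
and forces $\dot\QQ$ to be so. Any ccc poset $\mathbb R$ of the ground
model remains ccc after forcing with $\PP$, and so
$(\PP*\dot\QQ)\times\mathbb R$ is ccc. Since each class also contains
the trivial forcing, $\mathsf{S4}$ is valid for it with parameters in
every model.

Consider next the lower bound, which is known for (1)
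\cite[Theorem 38]{HLL15} and which we recall for completeness. Suppose
that in a given model, any two members of $\Gamma$ remain in $\Gamma$
after forcing with each other. If $\PP\in\Gamma$ forces $\Box\psi$ and
$\QQ\in\Gamma$ is arbitrary, then $\psi$ holds in the extension by
$\PP\times\QQ$, which is a $\Gamma$ extension of the extension by
$\QQ$. So every instance of (.2) holds in the given model. Every
instance is also necessary there. For if it failed in a $\Gamma$
extension, then $\Diamond\Box\psi$ and $\Diamond\Box\neg\psi$ would both
hold in that extension and hence in the given model, contrary to (.2).
It follows that all of $\Sft$ is valid with parameters.

The supposition holds for ccc forcing under $\MA+\neg\CH$, since then
the product of two ccc posets is ccc \cite{Jec03}. It holds outright
for the classes in (2), because ccc forcing preserves membership in
them. Indeed, suppose that $\QQ$ has property $K_n$, that $\PP$ is ccc,
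and that $p\in\PP$ forces
$\langle\dot q_\alpha\mid\alpha<\omega_1\rangle$ to be a sequence in
$\QQ$. Choose $p_\alpha\leq p$ deciding that $\dot q_\alpha=q_\alpha$,
and choose an uncountable $X$ such that $\{q_\alpha\mid\alpha\in X\}$
is $n$-linked. Since $\PP$ is ccc, some extension of $p$ forces
uncountably many $p_\alpha$ with $\alpha\in X$ into the generic filter.
So $\QQ$ retains $K_n$, and the same argument works for precaliber
$\aleph_1$. If $\QQ$ is productively ccc and $\PP*\dot{\mathbb R}$ is
an iteration of ccc posets, then $\QQ\times(\PP*\dot{\mathbb R})$ is
ccc, and so $\QQ$ remains productively ccc after forcing with $\PP$.

For the upper bound, take a countable model of
$\ZFC+\MA+2^{\aleph_0}=\aleph_2$, which exists by the theorem of
Solovay and Tennenbaum \cite{Jec03}. Martin's axiom gives
$2^{\aleph_1}=\aleph_2$ there, so Theorem \ref{Upper}(2) applies with
$\mu=\aleph_1$. The class forcing adds no subsets of $\omega_2$. It
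therefore preserves $2^{\aleph_0}=\aleph_2$, and it preserves $\MA$,
which need only be checked for posets of size $\aleph_1$. In the
resulting model of $\ZFC+\MA+\neg\CH$, nothing outside $\Sft$ is valid
for any suitable class.
\end{proof}

The stronger forcing axioms fare no differently.

\begin{corollary}
In every model of $\MA+2^{\aleph_0}=\aleph_2$, and in particular in
every model of $\PFA$ or $\MM$, the principles of ccc forcing valid
with parameters are exactly $\Sft$. If $T$ is $\ZFC+\PFA$ or $\ZFC+\MM$
and $T$ is consistent, then the $T$-provable principles of ccc forcing
are exactly $\Sft$.
\end{corollary}

\begin{proof}
Both axioms imply $\MA+2^{\aleph_0}=\aleph_2$ \cite{Jec03}. So the
first claim follows from Theorem \ref{Upper}(1) and the lower bound
just proved. Both axioms are also preserved by ${<}\omega_2$-directed
closed set forcing \cite{KY04,Lar00}. Each rank initial segment of the
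extension in Lemma \ref{Coding} is a rank initial segment of an
extension by such a set forcing, and so the class forcing preserves
them too. Now apply Theorem \ref{Upper}(2).
\end{proof}

We can now return to the multiverse. The second statement below says
that a single list of sentences displays, somewhere in the natural
model of \cite{GH10}, every pattern of possibility that directedness
permits.

\begin{corollary}
Suppose that $\ZFC$ is consistent, and let $\mathcal M$ be the
multiverse of countable computably saturated models of $\ZFC$.
\begin{enumerate}
\item Every universe in $\mathcal M$ has a class forcing extension in
  $\mathcal M$ that satisfies $\MA+\neg\CH$ and whose ccc validities are
  exactly $\Sft$.
\item There are sentences $\psi_0,\psi_1,\dots$ such that every set of
  modal assertions consistent with $\Sft$ is true, under the assignment
  $p_j\mapsto\psi_j$ and the ccc interpretation, in some universe of
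  $\mathcal M$ satisfying $\MA+\neg\CH$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), force $2^{\aleph_1}=\aleph_2$, then force
$\MA+2^{\aleph_0}=\aleph_2$, and then apply Theorem \ref{Upper}(2). By
the main theorem of \cite{GH10}, $\mathcal M$ satisfies the Forcing
Extension and Class Forcing Extension axioms, so each step can be taken
within $\mathcal M$.

For (2), let the set $A$ in the proof of Theorem \ref{Upper}(2) also
code the finite Kripke model $K$, with all but finitely many variables
false everywhere. Let $\psi_j$ assert that $p_j$ is true at $w(V)$ in
the coded Kripke model. These sentences do not depend on $K$. Suppose
that $\Sigma$ is consistent with $\Sft$, meaning that no finite
conjunction from $\Sigma$ has its negation in $\Sft$. Applying the proof
to such a negation, we find a model of $\ZFC+\MA+\neg\CH$ in which the
conjunction is true under our assignment. By compactness there is a
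model in which all of $\Sigma$ is true. Its theory, like every
completion of $\ZFC$, has a countable computably saturated model.
\end{proof}

One might hope that $\Sft$ is exact in every model of Martin's axiom.
Without parameters this is false, because of the ccc maximality
principle of Hamkins \cite{Ham03} and Leibman \cite{Lei04}. Their
argument is available over every universe of the natural model.

\begin{observation}
Every countable computably saturated model $M$ of $\ZFC$ has a
computably saturated ccc extension that satisfies $\MA_{\omega_1}$ and
in which $\Diamond\Box p\to p$ is valid for ccc forcing.
\end{observation}

\begin{proof}
By reflection and computable saturation, $M$ has a limit ordinal
$\delta$ with $V_\delta^M\prec M$. Working in $M$, enumerate the
sentences as $\langle\psi_n\mid n<\omega\rangle$ and form a finite
support iteration of length $\omega$. At stage $n$, if
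$V_\delta[G_n]\models\Diamond\Box\psi_n$, force with a ccc poset of
$V_\delta[G_n]$ that forces $\Box\psi_n$ there. Otherwise force
trivially. Follow the iteration by ccc forcing for $\MA_{\omega_1}$. By
\cite{GH10}, the resulting extension $M'$ may be taken to be computably
saturated.

Suppose that $M'\models\Diamond\Box\psi_n$ for a standard sentence
$\psi_n$. Then $M[G_n]$ satisfies $\Diamond\Box\psi_n$, and so does its
elementary substructure $V_\delta[G_n]$. Hence $\Box\psi_n$ holds in
$V_\delta[G_{n+1}]$ and therefore in $M[G_{n+1}]$. Since $M'$ is a ccc
extension of $M[G_{n+1}]$, it satisfies $\psi_n$.
\end{proof}

With parameters, the hope may be justified. Theorem \ref{Upper}(1)
confirms it for every model of $\MA$ in which the continuum is the
successor of a cardinal of uncountable cofinality. We do not know
whether it holds when the continuum is weakly inaccessible or is the
successor of a singular cardinal of countable cofinality. The only step
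that needs replacing is Lemma \ref{Existence}.

\end{document}
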